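\documentclass[amsmath,amssymb,aps,prb,onecolumn]{revtex4}

\begin{document}

\title{Exact stability threshold of loop current states in Sierpinski gaskets of Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study loop current states of interacting Bose-Einstein condensates on Sierpinski gaskets of arbitrary generation $k$. The standard mode, with phase differences $2\pi/3$ on every plaquette, becomes unstable above a critical interaction $u_c$. Koch and Posazhennikova computed $u_c$ numerically for $k=1,2$ and conjectured that it vanishes in the thermodynamic limit. We determine $u_c$ exactly in all generations and disprove the conjecture. We find $u_c=1/2$ for $k=1$, and the same algebraic number $u_*=0.29884\ldots$ for every $k\ge2$. Below $u_*$ the linearised fluctuations of populations and phase differences are bounded for all times, with a constant independent of the system size. In the nonlinear equations a perturbation of total size $\delta$ remains of that size for times of order $1/\delta$, again uniformly in $k$. We also solve the dynamics of the periodic modes in all generations. Self-trapping sets in exactly at $u=12$, where the periodic mode relaxes to the standard mode.
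\end{abstract}

\maketitle

\section{Introduction}

The single-particle spectrum of a Sierpinski gasket can be found exactly by decimation, and consists of highly degenerate levels separated by a hierarchy of gaps \cite{Domany,Rammal}. Such lattices have been built for electrons and for light \cite{Kempkes,Biesenthal}. Much less is known exactly about interacting particles on them, so one often has to extrapolate from the smallest generations.

Rings of weakly linked Bose-Einstein condensates (BECs) support circular supercurrents, whose stability depends on the interaction and on the size of the ring \cite{Paraoanu,Wozniak,Arwas}. Koch and Posazhennikova \cite{KP} extended this problem to the gasket and classified its loop current states up to generation $k=2$. For the \emph{standard} mode they found numerically the critical interactions $u_c\simeq0.51$ at $k=1$ and $u_c\simeq0.30$ at $k=2$. From this trend they expected $u_c\to0$ as $k\to\infty$. For the \emph{periodic} modes they observed self-trapping at $u=12$ in both generations, and expected the same in higher ones.

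Related states are known in other settings. Condensates with phase differences $2\pi/3$ occur in the flat band of the kagome lattice \cite{Huber,You}, and Ref.~\cite{Huhtinen} gives a geometric stability criterion for flat-band condensates. In those works the condensate minimises the energy. Twisted states of the Kuramoto model on the gasket are also obtained as energy minima \cite{Medvedev}. A sharp criterion exists for compact solitons in a flat band at the top of the spectrum, where the linearisation is a finite-rank perturbation \cite{Shi}. The standard mode is an extended state and, for weak repulsion, a saddle point of the energy, so these results do not decide its stability. We are not aware of a previous result for it beyond $k=2$.

In this work we show that the standard mode is spectrally stable if and only if $u\le u_c(k)$, where
\begin{equation}
u_c(0)=\frac32,\qquad u_c(1)=\frac12,\qquad u_c(k)=u_*=0.29884\ldots\quad\text{for all } k\ge2 .
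\label{main}
\end{equation}
Here $u_*$ is the unique $u\in(0,1/2]$ for which the maximum over $0\le z\le1$ of
\begin{equation}
P(u,z)=z^6+3z^5-(16-11u)z^4-(15-12u)z^3+(27-57u+33u^2)z^2-18u^2(1-u)
\label{P}
\end{equation}
equals zero. The maximum is then attained at $z_*=0.4750\ldots$, which is a double root of $P$. The decrease of $u_c$ therefore stops at the last generation studied in Ref.~\cite{KP}. Below $u_*$ we also obtain bounds on the linear and nonlinear dynamics which do not depend on $k$.

We use two established ideas. The first is decimation \cite{Domany,Rammal}, in its formulation through Schur complements of cell forms \cite{Sabot}. The second is that a Hamiltonian system with indefinite energy can be stable if modes of opposite Krein signature are kept apart \cite{MacKay}, in which case a suitable function of the dynamical matrix defines a definite form \cite{Langer}. The new step is an inequality on one cell of fifteen sites, which keeps these modes apart in every generation up to the exact threshold. All results are derived analytically.

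Section \ref{sec:model} introduces the model. In Sec.~\ref{sec:dec} we decimate the Bogoliubov equations and solve stages $k=0$ and $k=1$. Section \ref{sec:std} treats the standard mode for all $k\ge2$, and Sec.~\ref{sec:per} the periodic modes. We conclude in Sec.~\ref{sec:concl}. The properties of $P$ and the required arithmetic are collected in Appendices A and B.

\section{Model and equations of motion}
\label{sec:model}

We use the lattice and units of Ref.~\cite{KP}. Two gaskets of generation $k$ are joined at their three corners. There are $N_k=3^{k+1}$ sites and $2N_k/3$ elementary triangles (plaquettes), and each site belongs to two plaquettes. At $k=0$ every bond is thus counted twice. The condensates obey the discrete nonlinear Schr\"odinger equation
\begin{equation}
i\dot\psi_i=u|\psi_i|^2\psi_i-\sum_{j\sim i}\psi_j,\qquad \psi_i=\sqrt{n_i}\,e^{i\theta_i},
\label{dnls}
\end{equation}
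where $u$ is the interaction in units of the tunnelling and the mean population is one.

We label the three corners by $c=0,1,2$. Whenever a triangle is subdivided, each midpoint receives the label of the opposite corner. Every plaquette then contains each label once. With $\omega=e^{2\pi i/3}$, the standard mode is the exact solution $\psi_i=\omega^{c(i)}e^{-i(2+u)t}$. The mode with opposite circulation follows by exchanging two labels.

To describe perturbations we write
\begin{equation}
\psi_i=\omega^{c(i)}e^{-i(2+u)t}e^{\phi_i},\qquad \phi_i=\tfrac12\ln n_i+i\vartheta_i .
\end{equation}
Since $\sum_{j\sim i}\omega^{c(j)-c(i)}=-2$, Eq.~(\ref{dnls}) becomes
\begin{equation}
i\dot\phi_i=u\left(e^{2\,{\rm Re}\,\phi_i}-1\right)-\sum_{j\sim i}\omega^{c(j)-c(i)}\left(e^{\phi_j-\phi_i}-1\right).
\label{exact}
\end{equation}
We measure the deviation from the standard mode by
\begin{equation}
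D^2=\sum_i({\rm Re}\,\phi_i)^2+\sum_{\langle ij\rangle}(\vartheta_i-\vartheta_j)^2 .
\label{dist}
\end{equation}
It controls all populations, phase differences and bond currents, and ignores the global phase.

For any matrix $Q$ we write $Q[x]=x^\dagger Qx$. We define Hermitian matrices $L_\pm$ by
\begin{equation}
L_\pm[\phi]=\sum_{\rm plaquettes}\Big|\sum_{c=0}^2\omega^{\pm c}\phi_c\Big|^2,
\label{L}
\end{equation}
where $\phi_c$ is the value at the site of the plaquette with label $c$. Both are unitarily equivalent to $2-H$, with $H$ the hopping Hamiltonian, and $0\le L_\pm\le6$. The kernel of $L_\pm$ is the degenerate top level $\epsilon=2$ of $H$. It is defined by one condition per plaquette, so its dimension is at least $N_k/3$.

The linear part of Eq.~(\ref{exact}) is $i\dot\phi=-L_+\phi+u(\phi+\bar\phi)$. For $\Phi=(\phi,\bar\phi)$ it takes the Bogoliubov form
\begin{equation}
i\dot\Phi=\mathcal M\Phi,\qquad \mathcal M=-\sigma_3F_0,\qquad F_0=\mathcal L-u\mathcal N,\qquad
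\mathcal L=\begin{pmatrix}L_+&0\\0&L_-\end{pmatrix},\quad
\mathcal N=\begin{pmatrix}1&1\\1&1\end{pmatrix},
\label{bog}
\end{equation}
where $\sigma_3={\rm diag}(1,-1)$. From now on $\Phi=(a,b)$ may be any complex vector. The eigenvalues of $\mathcal M$ are the zeros of the determinant of
\begin{equation}
F(z)=F_0+z\sigma_3=\sigma_3(z-\mathcal M).
\end{equation}
The mode is spectrally stable if all of them are real. For real $z$ the matrix $F(z)$ is Hermitian, and the antiunitary map $(a,b)\mapsto(\bar b,\bar a)$ transforms it into $F(-z)$.

The form $F_0[\Phi]$ is conserved by Eq.~(\ref{bog}). It therefore vanishes on an eigenvector with non-real eigenvalue. For $u\le0$ we have $F_0\ge0$, so such an eigenvector would satisfy $F_0\Phi=0$, which is impossible. Only $u>0$ needs further study.

\section{Decimation of the Bogoliubov equations}
\label{sec:dec}

\subsection{One decimation step}

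It is convenient to introduce
\begin{equation}
X_{pq}=\begin{pmatrix}p-u+z&-u\\-u&q-u-z\end{pmatrix},\qquad
d_{pq}=\det X_{pq}=(p+z)(q-z)-u(p+q).
\end{equation}
The zeros of $d_{pq}$ are
\begin{equation}
z=\tfrac12(q-p)\pm\tfrac12\sqrt{(p+q)(p+q-4u)} .
\label{zeros}
\end{equation}
For $p+q>0$ they are real exactly when $u\le(p+q)/4$.

On each triangle we expand the two-component site values as $\Phi_c=\sum_{m=0}^2\omega^{-mc}\hat\Phi_m$. We share every on-site term equally between the two plaquettes containing the site. This gives
\begin{equation}
F(z)[\Phi]=\frac32\sum_{\rm plaquettes}\sum_mQ_m[\hat\Phi_m],\qquad (Q_0,Q_1,Q_2)=(X_{00},X_{60},X_{06}).
\label{plaq}
\end{equation}

Consider a triangle subdivided into three, with corner values $x_c$ and midpoint values $y_c$, and put
\begin{equation}
\xi_m=\hat x_m+2\hat y_m,\qquad \eta_m=\hat x_m-\hat y_m .
\end{equation}
Subtriangle $j$ contains $x_j$, $y_{j+1}$ and $y_{j+2}$, with indices modulo 3. Its $n$th Fourier component is
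\[
\hat y_n+\tfrac13\omega^{nj}(x_j-y_j)=\tfrac13\Big(\xi_n+\sum_{m\ne n}\omega^{(n-m)j}\eta_m\Big).
\]
All cross terms cancel in the sum over $j$. Hence, for \emph{arbitrary} $2\times2$ matrices $Q_m$,
\begin{equation}
\sum_{\rm subtriangles}\sum_nQ_n[\hat\Phi_n]=\frac13\sum_m\Big\{Q_m[\xi_m]+(Q_{m+1}+Q_{m+2})[\eta_m]\Big\}.
\label{step}
\end{equation}

For the matrices in Eq.~(\ref{plaq}) we have $Q_0+Q_1+Q_2=3X_{22}$. The $m$th term on the right of Eq.~(\ref{step}), including the factor $1/3$, is then the form of the block matrix
\begin{equation}
\begin{pmatrix}X_{22}&-2\Delta_m\\-2\Delta_m&2Z_m\end{pmatrix}
\label{block}
\end{equation}
acting on $(\hat x_m,\hat y_m)$. Here
\[
(Z_0,Z_1,Z_2)=(X_{11},X_{41},X_{14}),\qquad
\Delta_0={\rm diag}(1,1),\quad \Delta_1={\rm diag}(-2,1),\quad \Delta_2={\rm diag}(1,-2).
\]
If the $Z_m$ are invertible, the midpoints can be eliminated. What remains is Eq.~(\ref{plaq}) on the lattice of generation $k-1$, with $Q_m$ replaced by the Schur complements
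\begin{equation}
R_m=X_{22}-2\Delta_mZ_m^{-1}\Delta_m .
\label{R}
\end{equation}
For real $z$ this amounts to writing the form of (\ref{block}) as
\begin{equation}
R_m[\hat x_m]+2Z_m[\hat y_m-Z_m^{-1}\Delta_m\hat x_m].
\label{square}
\end{equation}

As a first application we recover the known gap below the top level \cite{Domany}. Take $k\ge1$, $u=0$ and $0<z<1$. The second component of $F(z)$ is $L_--z$. The corresponding entries of $R_m$ are $2-z-2/(1-z)$ for $m=0,1$ and $2-z-8/(4-z)$ for $m=2$. All are negative, so $L_--z$ is invertible. Thus
\begin{equation}
{\rm spec}\,\mathcal L\subset\{0\}\cup[1,6].
\label{gap}
\end{equation}

\subsection{Stages $k=0$ and $k=1$}

For $k=0$, Eq.~(\ref{plaq}) gives $\det F\propto d_{00}d_{60}d_{06}$. Equation (\ref{zeros}) then yields $u_c(0)=3/2$.

For $k=1$ two subdivided triangles share their corners, so $\det F\propto\prod_m(\det Z_m)^2\det R_m$. Comparing the determinants of Eqs.~(\ref{step}) and (\ref{block}) shows that $\det Z_m\det R_m\propto\det Q_m\det(Q_{m+1}+Q_{m+2})$. The last three sums are $2X_{33}$, $2X_{03}$ and $2X_{30}$. Therefore
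\begin{equation}
\det F\propto d_{00}\,d_{33}\,d_{11}\;d_{60}\,d_{03}\,d_{41}\;d_{06}\,d_{30}\,d_{14}.
\end{equation}
Together with Eq.~(\ref{zeros}) this gives all eighteen eigenvalues. The first to leave the real axis are $z=\pm\sqrt{1-2u}$, so $u_c(1)=1/2$.

\section{Standard modes for all stages $k\ge2$}
\label{sec:std}

For $k\ge2$ the lattice is a union of $2N_k/27$ twice subdivided triangles, which we call \emph{cells}. Each cell has three corners, three midpoints and nine sites of the last generation. Cells meet only at their corners, of which there are $N_k/9$ in total.

\subsection{Instability above $u_*$}

Equation (\ref{step}) provides eigenvectors which exist in every generation. Suppose that $(Q_{m+1}+Q_{m+2})v=0$ for some $m$ and some $v\neq0$. In every subdivided triangle set $\hat x_m=v$ and $\hat y_m=-v/2$, with the other Fourier components zero. The corner values $\omega^{-mc}v$ depend only on the label, so they agree on adjacent triangles. All $\xi_n$ vanish and only $\eta_m=3v/2$ is nonzero. The matrix of the form (\ref{step}) annihilates this vector on each triangle, and hence $\det F(z)=0$.

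We use this observation twice. With the matrices (\ref{plaq}) and $m=1$, it shows that the zeros of $d_{03}$ are eigenvalues for all $k\ge1$. They are non-real for every $u>3/4$.

Next we eliminate the last generation and apply it to the matrices $R_m$, with $m=2$. As shown in Appendix A,
\begin{equation}
\det(R_0+R_1)=-\frac{4P(u,z)}{d_{11}d_{41}} .
\label{detR}
\end{equation}
Every root of $P$ at which $d_{11}d_{41}d_{14}\ne0$ is therefore an eigenvalue for all $k\ge2$. Appendix A also shows that $P$ has a non-real root of this kind whenever $u_*<u\le3/4$. The standard mode is thus unstable for every $u>u_*$.

Expanding $P$ about its double root gives the growth rate of these modes just above the threshold:
\begin{equation}
|{\rm Im}\,z|\simeq\Big(\frac{2\,\partial_uP}{\partial_z^2P}\Big)^{1/2}\sqrt{u-u_*}\approx0.87\sqrt{u-u_*}\,.
\end{equation}

\subsection{A frequency which stays in a gap}

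We now show that, for $0\le u<u_*$,
\begin{equation}
\|F(\pm z_*)^{-1}\|\le C(u),\qquad\text{with } C(u) \text{ independent of } k .
\label{res}
\end{equation}

We first work at $(u,z)=(u_*,z_*)$, where the $Z_m$ are positive definite (Appendix B). By Eq.~(\ref{square}), followed by Eq.~(\ref{step}) for the matrices $R_m$, one cell contributes to $F(z_*)[\Phi]$ the amount
\begin{equation}
f=\frac12\sum_mf_m+f_+,\qquad f_m=R_m[\xi_m]+(R_{m+1}+R_{m+2})[\eta_m].
\label{cell}
\end{equation}
Here $\xi_m$ and $\eta_m$ refer to the corners and midpoints of the cell. The term $f_+\ge0$ collects the squares in Eq.~(\ref{square}). Given the corners and midpoints, it vanishes for exactly one choice of the values on the other nine sites.

By Eq.~(\ref{detR}), $R_0+R_1$ has a real null vector $v=(1,-\tau)^T$. With $e_2=(0,1)^T$ we define
\[
r_m=v^TR_mv,\qquad \ell_m=e_2^TR_mv,\qquad \Gamma=-e_2^T(R_0+4R_1+R_2)e_2 .
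\]
Since $(R_0+R_1)v=0$, we may write $r=r_0=-r_1$ and $\ell=\ell_1=-\ell_0$. In Appendix B we verify that
\begin{equation}
\tau\ne1,\qquad 0<r<r_2,\qquad 0<\Gamma<\frac{4\ell^2}{r}-\frac{(\ell-\ell_2)^2}{r+r_2}.
\label{ineq}
\end{equation}

We construct a subspace $\mathcal V$ on which $f\ge0$ in every cell. At each cell corner we require $\Phi_i$ to be a multiple of $v$. All $\hat x_m$ are then multiples of $v$. Inside each cell we impose three more conditions, one for each $m$.

For $m=0$ and $m=2$ we require $\hat y_m$ to be a multiple of $v$. Writing $\xi_m=\alpha_mv$ and $\eta_m=\gamma_mv$, we obtain
\begin{equation}
f_0=r|\alpha_0|^2+(r_2-r)|\gamma_0|^2,\qquad f_2=r_2|\alpha_2|^2 .
\end{equation}

For $m=1$ let $\beta$ be the coefficient of $e_2$ in $\hat y_1$, in the basis $(v,e_2)$. Then $\xi_1=\alpha v+2\beta e_2$ and $\eta_1=\gamma v-\beta e_2$ for some $\alpha,\gamma$, and
\[
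f_1=-r|\alpha|^2+(r+r_2)|\gamma|^2+2\,{\rm Re}\big\{\bar\beta\,[2\ell\alpha+(\ell-\ell_2)\gamma]\big\}-\Gamma|\beta|^2 .
\]
The third condition is $\Gamma\beta=2\ell\alpha+(\ell-\ell_2)\gamma$. It gives
\begin{equation}
f_1=-r|\alpha|^2+(r+r_2)|\gamma|^2+\frac1\Gamma\,|2\ell\alpha+(\ell-\ell_2)\gamma|^2 .
\end{equation}
The coefficient of $|\gamma|^2$ in this form is positive, and its determinant is
\[
\frac{r(r+r_2)}{\Gamma}\Big[\frac{4\ell^2}{r}-\frac{(\ell-\ell_2)^2}{r+r_2}-\Gamma\Big]>0 .
\]
Hence $f_1$ is positive definite in $(\alpha,\gamma)$.

Under these conditions $f\ge0$, and $f$ vanishes only on the one direction parametrised by $\gamma_2$. Along that direction the corner values are nonzero multiples of $v$.

We now lower $u$, keeping $z=z_*$ and the subspace $\mathcal V$ fixed. This adds $(u_*-u)\mathcal N[\Phi_i]\ge0$ to $f$ at each site, with weight $1/2$ at the corners. Because $\mathcal N[v]=(1-\tau)^2>0$, the last null direction is removed. The cell form is then positive definite on a finite-dimensional space which is the same for all cells and all $k$. Summing over cells, we find a constant $\kappa(u)>0$, independent of $k$, such that
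\begin{equation}
F(z_*)[\Phi]\ge\kappa(u)\|\Phi\|^2\qquad(\Phi\in\mathcal V).
\end{equation}
The number of conditions defining $\mathcal V$ is $N_k/9+3\cdot2N_k/27=N_k/3$.

On the other hand, the vectors $\Phi=(0,b)$ with $L_-b=0$ form a space of dimension at least $N_k/3$. On this space
\begin{equation}
F(z_*)[\Phi]=-(z_*+u)\|\Phi\|^2 .
\end{equation}
By the min-max principle the lowest $N_k/3$ eigenvalues of $F(z_*)$ are at most $-z_*$, and all the others are at least $\kappa(u)$. This proves Eq.~(\ref{res}) for $+z_*$. The case $-z_*$ follows by symmetry.

\subsection{Stability below $u_*$}

Fix $0<u<u_*$. In this subsection and the next, all constants depend only on $u$. We write $\asymp$ for equality up to factors bounded above and below by such constants.

Equation (\ref{res}) allows us to define a Hermitian matrix, bounded uniformly in $k$, by
\begin{equation}
\mathcal K=\sigma_3\big[F(z_*)^{-1}+F(-z_*)^{-1}\big]\sigma_3=2\sigma_3\,\mathcal M\,(z_*^2-\mathcal M^2)^{-1}.
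\label{K}
\end{equation}
Since $\mathcal M^\dagger\sigma_3=\sigma_3\mathcal M$, we have $\mathcal M^\dagger\mathcal K=\mathcal K\mathcal M$. The form $\mathcal K[\Phi]$ is therefore conserved by Eq.~(\ref{bog}).

Unlike the energy, this form is nonnegative. At zero interaction $\mathcal K=2\mathcal L(\mathcal L^2-z_*^2)^{-1}$, which is nonnegative by Eq.~(\ref{gap}). The inverses exist on the whole interval $[0,u_*)$, and there
\begin{equation}
\partial_u\mathcal K=\sigma_3\sum_\pm F(\pm z_*)^{-1}\,\mathcal N\,F(\pm z_*)^{-1}\sigma_3\ge0 .
\end{equation}
Thus $\mathcal K\ge0$.

We next relate $\mathcal K$ to the distance $D$. Equation (\ref{K}) implies
\[
\mathcal M=\tfrac12(z_*^2-\mathcal M^2)\sigma_3\mathcal K,\qquad z_*^2\,\mathcal K=-2F_0+\mathcal M^\dagger\mathcal K\mathcal M .
\]
The first identity, with $\|\mathcal M\|\le7$ and $\|\mathcal K\Phi\|^2\le\|\mathcal K\|\,\mathcal K[\Phi]$, gives $\|\mathcal M\Phi\|^2\le C\,\mathcal K[\Phi]$. The second gives $\mathcal K[\Phi]\le C(|F_0[\Phi]|+\|\mathcal M\Phi\|^2)$. The conserved quantity
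\begin{equation}
\mathcal E=\mathcal K[\Phi]+|F_0[\Phi]|
\end{equation}
therefore satisfies $\mathcal E\asymp\|\mathcal M\Phi\|^2+|F_0[\Phi]|$.

In particular, $\|\mathcal M\Phi(t)\|$ is bounded for all real $t$, which excludes non-real eigenvalues. By continuity the spectrum is also real at $u=u_*$. This completes the proof of Eq.~(\ref{main}).

To bound the fluctuations, put $\lambda^2=\mathcal L[\Phi]$ and $\nu^2=\mathcal N[\Phi]$. By Eq.~(\ref{gap}) and $\mathcal N^2=2\mathcal N$,
\[
\lambda\le\|\mathcal L\Phi\|\le\sqrt6\,\lambda,\qquad \|\mathcal N\Phi\|=\sqrt2\,\nu,\qquad F_0[\Phi]=\lambda^2-u\nu^2 .
\]
It follows at once that $\mathcal E\le C(\lambda^2+\nu^2)$. Conversely,
\[
\lambda\le\|\mathcal M\Phi\|+\sqrt2\,u\nu,\qquad \sqrt u\,\nu\le\lambda+|F_0[\Phi]|^{1/2},
\]
and hence
\[
\sqrt u\,(1-\sqrt{2u})\,\nu\le\|\mathcal M\Phi\|+|F_0[\Phi]|^{1/2}.
\]
Since $2u<1$, we conclude that $\mathcal E\asymp\lambda^2+\nu^2$.

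For a physical perturbation $\Phi=(\phi,\bar\phi)$ we have $\nu=2\|{\rm Re}\,\phi\|$ and $\lambda^2=2L_+[\phi]$. Moreover,
\[
L_+[\vartheta]=\tfrac12\sum_{\langle ij\rangle}(\vartheta_i-\vartheta_j)^2,\qquad
\big|L_+[\phi]^{1/2}-L_+[\vartheta]^{1/2}\big|\le\sqrt6\,\|{\rm Re}\,\phi\| .
\]
Thus $\mathcal E\asymp D^2$, and every solution of the linearised equations obeys
\begin{equation}
D(t)\le C_1D(0)\qquad\text{for all } t \text{ and all } k\ge2,
\label{lin}
\end{equation}
with $C_1$ depending only on $u$.

\subsection{Lifetime of the loop currents}

We return to the full equation (\ref{exact}), still with $0<u<u_*$. As long as $D\le1$, its nonlinear part $G_i$ satisfies
\[
|G_i|\le C\Big(({\rm Re}\,\phi_i)^2+\sum_{j\sim i}|\phi_j-\phi_i|^2\Big).
\]
Every site has four neighbours, so $\|G\|\le\sum_i|G_i|\le C'D^2$. The distance $D$ is a seminorm bounded by $\sqrt8\,\|\phi\|$. Variation of constants and Eq.~(\ref{lin}) then give
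\[
D(t)\le C_1\delta+C_2\int_0^tD(t')^2\,dt',\qquad \delta=D(0),
\]
with $C_2$ independent of $k$. If $2C_1\delta\le1$, the right side cannot reach $2C_1\delta$ before the time $1/(4C_1C_2\delta)$. Therefore
\begin{equation}
D(t)\le2C_1\delta\qquad\text{for }0\le t\le\frac1{4C_1C_2\,\delta},
\label{life}
\end{equation}
in every generation $k\ge2$. Note that $\delta$ is the total size (\ref{dist}) of the perturbation, not its size per site.

For $u>u_*$ the behaviour is different. Equation (\ref{exact}) is a closed system for the populations and phase differences, and its fixed point has an exponentially growing mode. By the unstable manifold theorem, for each $k$ there are arbitrarily small perturbations which reach a fixed distance in a time $O(\ln(1/\delta))$.

\section{Periodic modes}
\label{sec:per}

For $k\ge1$ we set $\psi_i=B(t)\,\omega^{c(i)}$ on the sites added in generation $k$, and $\psi_i=A(t)\,\omega^{c(i)}$ on all older sites. The stationary version of this two-amplitude form appears in Ref.~\cite{KP}. Every plaquette contains one old and two new sites, so Eq.~(\ref{dnls}) reduces exactly, for every $k$, to
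\begin{equation}
i\dot A=u|A|^2A+2B,\qquad i\dot B=u|B|^2B+A+B .
\end{equation}
This is an asymmetric Bose Josephson junction, which can be integrated in the usual way \cite{Kenkre,Smerzi,Raghavan}. The periodic mode is the solution with $A(0)=\sqrt2$ and $B(0)=-1/\sqrt2$. We take $u>0$.

The conserved quantities are $|A|^2+2|B|^2=3$ and
\[
\tfrac u2(|A|^4+2|B|^4)+4\,{\rm Re}\,\bar AB+2|B|^2=\tfrac94u-3 .
\]
We put $|A|^2=2-s$ and $4\bar AB=we^{i\varphi}$, so that $w=\sqrt{8(2-s)(1+s)}$. Initially $s=0$ and $\varphi=\pi$. Energy conservation and $\dot s=-w\sin\varphi$ give
\begin{align}
w\cos\varphi&=h(s)\equiv\tfrac34us(2-s)-4-s,\\
\dot s^2&=W(s)\equiv w^2-h^2=s\Big[\tfrac32u(2-s)(4+s)-9s-\tfrac9{16}u^2s(2-s)^2\Big].
\end{align}
Since $W'(0)>0$ and $W(2)<0$, the variable $s$ moves between $0$ and the first positive zero $s_1<2$ of $W$. If this zero is simple, the motion is periodic with period $2\int_0^{s_1}ds/\sqrt W$. The circular current, averaged over the bonds of a plaquette, is
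\begin{equation}
I=\frac{2\,{\rm Re}\,\bar AB+|B|^2}{\sqrt3}=-\frac{\sqrt3}2+\frac{\sqrt3}8\,u\,s(2-s).
\label{I}
\end{equation}
It never falls below its noninteracting value $-\sqrt3/2$. There are three regimes.

\emph{At $u=12$} the polynomial factorises as $W=9s(1-s)^2(16-9s)$, and
\begin{equation}
s(t)=\frac{16\,T^2}{7+9T^2},\qquad T=\tanh\frac{3\sqrt7\,t}2 .
\end{equation}
As $t\to\infty$ we have $s\to1$ and $\varphi\to0$. The periodic mode thus tends to the standard mode, and the current reverses from $-\sqrt3/2$ to $\sqrt3$. The factorisation also shows that $|h|\le w$ for $s\le16/9$, while $h<0$ for $16/9\le s\le2$. The other two regimes follow because $h$ increases strictly with $u$ at each $s\in(0,2)$.

\emph{For $0<u<12$} we have $h<w$ throughout. The phase never reaches $0$ modulo $2\pi$, and oscillates about $\pi$. The turning point satisfies $h=-w$, that is,
\[
u=\frac{12s_1}{(2-s_1)\,[4+s_1+w(s_1)]}.
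\]
The right side has a positive derivative and equals $4/3$ at $s_1=1$. The zero is therefore simple, and the orbit reaches $s=1$ exactly when $u\ge4/3$. Equation (\ref{I}) gives
\begin{equation}
I_{\max}=-\frac{\sqrt3}2+\frac{\sqrt3}8\,u\qquad(4/3\le u<12).
\label{Imax}
\end{equation}
This is the exact form of the fit $I_{\max}=0.220\,u-0.878$ reported in Ref.~\cite{KP}.

\emph{For $u>12$} we have $W(1)=\frac9{16}(12-u)(u-\frac43)<0$, so $s_1<1$. The cubic $W/s$ is positive at $0$, negative at $1$, positive at the zero of $h$ in $(1,2)$, and negative at $2$. Its zeros are therefore simple. Since $h>-w$ on $(0,1]$, the turning point now has $h=w$, that is, $\varphi=0$ modulo $2\pi$. The phase winds by $2\pi$ in each period, and the state is self-trapped. The largest current is $[1+s_1+w(s_1)]/(2\sqrt3)$. It lies below $\sqrt3$ and tends to $5\sqrt3/6$ as $u\to\infty$, where $s_1\to0$.

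The self-trapping threshold is thus exactly $u_{ST}=12$ for all $k\ge1$.

\section{Conclusions and discussion}
\label{sec:concl}

We have found the critical interaction of the standard loop current mode in every generation of the Sierpinski gasket. It equals $u_*=0.29884\ldots$ for all $k\ge2$ and does not vanish in the thermodynamic limit. Our values for $k=1$ and $k=2$ are close to the numerical estimates $0.51$ and $0.30$ of Ref.~\cite{KP}. Below the threshold, Eqs.~(\ref{lin}) and (\ref{life}) bound the fluctuations and the lifetime independently of the system size. For the periodic modes we derived the self-trapping threshold and the linear law (\ref{Imax}) in all generations.

The saturation of $u_c$ has a simple interpretation. The condensate occupies a degenerate level which is separated from the rest of the spectrum by a gap independent of $k$. Excitations inside and outside this level have opposite Krein signatures, and they can collide only when $u$ is comparable to the gap. The first collision involves a pattern which repeats on every cell, and Eq.~(\ref{ineq}) shows that no larger structure produces an earlier one.

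Section \ref{sec:std} does not use the way in which the cells are connected. The same threshold and bounds hold on any finite network of cells, provided each corner is shared by two cells and carries the same label in both.

Several questions remain. Equation (\ref{life}) is a finite-time bound, and does not exclude a slower decay through nonlinear resonances of the kind discussed for rings \cite{Arwas}. We have not treated the chaotic modes of Ref.~\cite{KP}, or perturbations which take the periodic modes out of the two-amplitude subspace. The effect of quantum fluctuations is also left open.

\section*{Appendix A: The polynomial $P$}

Equation (\ref{R}) gives $\frac12(R_0+R_1)=X_{22}-X_{11}^{-1}-\Delta_1X_{41}^{-1}\Delta_1$. Expanding the $2\times2$ determinant, we obtain
\begin{align*}
\tfrac14d_{11}d_{41}\det(R_0+R_1)={}&d_{22}d_{11}d_{41}+9u^2-d_{41}(2-6u+4u^2+2z^2)\\
&-d_{11}(8-18u+u^2-6z+6uz+5z^2).
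\end{align*}
Here $d_{11}=1-2u-z^2$, $d_{22}=4-4u-z^2$ and $d_{41}=4-5u-3z-z^2$. The right side multiplies out to $-P$, which proves Eq.~(\ref{detR}).

From now on $0<u\le3/4$. We write $P=z^6+3z^5-c_4z^4-c_3z^3+c_2z^2-c_0$, where all $c_j$ are positive. Then $\partial_zP=zg$, with
\[
g(u,z)=6z^4+15z^3-4c_4z^2-3c_3z+2c_2 .
\]
By Descartes' rule $g$ has at most two positive zeros. We have $g(u,0)>0$ and $g(u,1)=66u^2-34u-34<0$. Hence $g$ has one simple zero $z_1(u)$ in $(0,1)$ and one in $(1,\infty)$. The maximum of $P$ on $[0,1]$ is $\mu(u)=P(u,z_1(u))$.

For $u\le1/2$ and $0\le z\le1$,
\[
\partial_uP=18u(3u-2)+z^2(11z^2+12z+66u-57)<0,
\]
so $\mu$ is strictly decreasing on $(0,1/2]$. To locate its zero we use the exact expressions
\begin{align*}
P(u,0.475)&=18u^3-10.554375\,u^2-11.014589453125\,u+3.753818398681640625,\\
g(u,0.475)&=66u^2-86.9725\,u+20.09801796875 .
\end{align*}
They give $P(0.29884,0.475)>4.0\times10^{-5}$ and $P(0.29885,0.475)<-8.4\times10^{-5}$. For $u$ between these two values,
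\[
8\times10^{-4}<g(u,0.475)<1.4\times10^{-3},\qquad -70<\partial_zg<-69\quad(0.475\le z\le0.4751).
\]
Thus $0.475<z_1(u)<0.4751$ and $0\le\mu(u)-P(u,0.475)<10^{-7}$. It follows that $\mu$ has a unique zero $u_*$ in $(0,1/2]$. With $z_*=z_1(u_*)$,
\begin{equation}
0.29884<u_*<0.29885,\qquad 0.4750<z_*<0.4751 .
\label{box}
\end{equation}
At this point $\partial_uP\approx-12.50$ and $\partial_z^2P\approx-33.2$.

We already know that $\mu(u)<0$ for $u_*<u\le1/2$. For $1/2\le u\le3/4$ we have $c_4>4$, $c_3\ge6$, $c_2\le27/4$ and $c_0\ge9/4$. On $0\le z\le 1$ this gives
\[
P\le-6z^3+\tfrac{27}4z^2-\tfrac94\le\tfrac{81}{64}-\tfrac94<0 .
\]
So for every $u\in(u_*,3/4]$ the polynomial is negative on $[0,1]$. For $z>1$ it first decreases and then increases, and therefore has exactly one positive root, which is simple. Descartes' rule allows at most three negative roots, counted with multiplicity. At least two of the six roots are non-real.

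These roots are not zeros of $d_{41}$ or $d_{14}$, whose zeros are real for $u\le5/4$. The non-real zeros of $d_{11}$ are purely imaginary, whereas ${\rm Im}\,P(u,iy)=y^3(3y^2+c_3)\ne0$ for real $y\ne0$. Hence $d_{11}d_{41}d_{14}\ne0$ at the non-real roots of $P$.

\section*{Appendix B: Bounds at the critical point}

All bounds below follow from Eq.~(\ref{box}) by elementary arithmetic, with outward rounding. First,
\[
0.176579<d_{11}<0.176695,\qquad 0.854729<d_{41}<0.855175,\qquad 3.705029<d_{14}<3.705475 .
\]
The upper diagonal entries of the $Z_m$ are positive as well, so the $Z_m$ are positive definite. The numbers $\zeta_m=2/\det Z_m$ satisfy
\[
11.3189<\zeta_0<11.3264,\qquad 2.3387<\zeta_1<2.3400,\qquad 0.5397<\zeta_2<0.5399 .
\]
Table \ref{tab} lists the entries of the symmetric matrices (\ref{R}) and their ranges.

\begin{table}[h]
\caption{Entries of $R_m$ and intervals containing their values at $(u_*,z_*)$.}
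\label{tab}
\begin{tabular}{|c|l|c|}
\hline
entry & expression & interval\\
\hline
$R_0^{11}$ & $2-u+z-\zeta_0(1-u-z)$ & $[-0.386,\,-0.382]$\\
$R_0^{12}$ & $-u(1+\zeta_0)$ & $[-3.684,\,-3.681]$\\
$R_0^{22}$ & $2-u-z-\zeta_0(1-u+z)$ & $[-12.10,\,-12.08]$\\
\hline
$R_1^{11}$ & $2-u+z-4\zeta_1(1-u-z)$ & $[0.059,\,0.062]$\\
$R_1^{12}$ & $u(2\zeta_1-1)$ & $[1.098,\,1.100]$\\
$R_1^{22}$ & $2-u-z-\zeta_1(4-u+z)$ & $[-8.55,\,-8.54]$\\
\hline
$R_2^{11}$ & $2-u+z-\zeta_2(4-u-z)$ & $[0.434,\,0.436]$\\
$R_2^{12}$ & $u(2\zeta_2-1)$ & $[0.023,\,0.024]$\\
$R_2^{22}$ & $2-u-z-4\zeta_2(1-u+z)$ & $[-1.32,\,-1.31]$\\
\hline
\end{tabular}
\end{table}

The matrix $R_0+R_1$ is singular and its lower diagonal entry is nonzero. Its null vector is therefore $v=(1,-\tau)^T$ with
\[
\tau=\frac{R_0^{12}+R_1^{12}}{R_0^{22}+R_1^{22}},\qquad 0.1249<\tau<0.1255 .
\]
Using $r_m=R_m^{11}-2\tau R_m^{12}+\tau^2R_m^{22}$ and $\ell_m=R_m^{12}-\tau R_m^{22}$, with $r=-r_1$ and $\ell=\ell_1$, we find
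\begin{gather*}
0.345<r<0.352,\qquad r_2>0.407,\qquad 47.55\le\Gamma\le47.62,\\
2.164<\ell<2.174,\qquad 0.186<\ell_2<0.190 .
\end{gather*}
Finally,
\[
\frac{4\ell^2}{r}-\frac{(\ell-\ell_2)^2}{r+r_2}>\frac{4\,(2.164)^2}{0.352}-\frac{(1.988)^2}{0.752}>53.2-5.26=47.94>\Gamma .
\]
This establishes all the inequalities in Eq.~(\ref{ineq}).

\end{document}
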